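# A short proof of Vespa's theorems on the functor category $\mathcal F_{quad}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vespa proved that the functor categories $\mathcal F$ and $\mathcal F_{iso}$ embed in $\mathcal F_{quad}$ by exact, fully faithful tensor functors that preserve simple objects. She also proved that $\mathcal F_{iso}$ is a product of module categories of orthogonal groups. We give a short, self-contained proof of all three theorems. Both embeddings come from one explicit cospan with apex $V\perp W\perp\overline W$, and the product decomposition comes from joint eigenspaces of commuting idempotents. The same cospan shows that $\mathcal F$ is a direct factor of $\mathcal F_{quad}$.

## 1. Statement and earlier work

Fix a field $k$ and a commutative ring $R$. Vespa's setting is $k=R=\mathbb F_2$.

A *quadratic space* is a finite-dimensional $k$-vector space with a quadratic form $q$. It is *nondegenerate* if the bilinear form $b(x,y)=q(x+y)-q(x)-q(y)$ is nondegenerate. An *embedding* is an injective linear map preserving $q$. We write $\overline W$ for $W$ with the form $-q$.

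We use three categories, defined as in [V1].

* $\mathsf E$ is the category of finite-dimensional vector spaces and linear maps.

* $\mathsf P$ has all quadratic spaces as objects. A morphism $V\to W$ is a *partial isometry*: a subspace $\operatorname{dom}\alpha\subseteq V$ with an embedding $\alpha:\operatorname{dom}\alpha\to W$. Composition is that of partial maps. This is the span category $\mathrm{Sp}(\mathcal E_q^{\deg})$ of [V1], since pullbacks of embeddings are intersections.

* $\mathsf T$, called $\mathcal T_q$ in [V1], has the nondegenerate spaces as objects. A morphism $V\to W$ is a class of cospans of embeddings $V\to X\leftarrow W$ with $X$ nondegenerate. The equivalence relation is generated by composing both legs with an embedding of $X$ into another nondegenerate space. To compose $V\to X\leftarrow W$ and $W\to Y\leftarrow U$, write $X=X'\perp W$ and $Y=W\perp Y'$, and take
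$$V\longrightarrow Z=X'\perp W\perp Y'\longleftarrow U.\tag{1}$$

Let $\operatorname{Rep}\mathsf C$ be the category of functors from $\mathsf C$ to $R$-modules, and put
$$\mathcal F=\operatorname{Rep}\mathsf E,\qquad \mathcal F_{iso}=\operatorname{Rep}\mathsf P,\qquad \mathcal F_{quad}=\operatorname{Rep}\mathsf T.$$

**Main Theorem.**

**(A)** *There is a functor $\iota:\mathcal F\to\mathcal F_{quad}$ that is exact, preserves tensor products, is fully faithful, and takes simple objects to simple objects.*

**(B)** *There is a functor $\kappa:\mathcal F_{iso}\to\mathcal F_{quad}$ with the same four properties.*

**(C)** *If $k$ is finite, there is a natural equivalence*
$$\mathcal F_{iso}\simeq\prod_V R[O(V)]\text{-Mod},$$
*where $V$ runs over representatives of the isometry classes of possibly degenerate quadratic spaces.*

For $k=R=\mathbb F_2$ these are Theorems 3.1, 4.1 and 4.2 of [V1], and our $\iota$ and $\kappa$ are Vespa's functors.

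### Known proofs

In [V1], parts (A) and (B) rest on the fullness of two functors $\varepsilon:\mathsf T\to\mathsf E$ and $\sigma:\mathsf T\to\mathsf P$.

* Fullness of $\varepsilon$ is proved by induction on dimension, computing in symplectic bases. The sequel [V2, §2] refines this by the same method.
* Fullness of $\sigma$ uses the classification of degenerate forms over $\mathbb F_2$, an inductive splitting lemma, the monoidality of $\sigma$, and four explicit cases.
* The passage to functor categories uses two auxiliary source categories and a Kan extension.

These are the only proofs of (A) and (B) that I know. Djament and Vespa [DV2, §6] later studied the analogue of $\varepsilon$ for hermitian objects, proving that it induces an equivalence on polynomial functors.

Vespa proves (C) by decomposing the projective generators, computing the morphisms between their summands, and applying Morita theory. Djament and Vespa [DV1, Appendix C] recast this as Möbius inversion followed by the Freyd–Morita theorem. Steinberg [St] and Linckelmann [Li] prove the corresponding results for finite inverse semigroups and finite inverse categories. Part (C) is also a case of the Dold–Kan type theorem of Lack and Street [LS], which generalizes the classification of $\mathrm{FI}\sharp$-modules in [CEF].

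### What is new

The contribution is the proof.

1. One formula, (2) below, replaces both fullness arguments. It needs no induction, case analysis, classification of forms or Witt theorem, and it works over every field.
2. The auxiliary categories and the Kan extension are dropped. We need only a standard lemma on retracts, which we prove directly.
3. For (C), we decompose an arbitrary functor rather than the projective generators. This removes the Möbius function, the computation of morphism spaces, and Morita theory.

In item 3, the two inverse functors are the usual ones [CEF, LS]. The commuting idempotents occur in [V1], and their joint eigenspace decomposition is the module form of Solomon's theorem on Möbius algebras [So]. In item 1, cancelling a form against its negative is a classical device. I have not compared the special case $g=0$ of (2) with the details of [DV2, §6], and I claim no priority for that case.

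Sections 2–4 contain the whole proof and use no cited result. Section 5 is a supplement.

## 2. One cospan

Let $t=[V\xrightarrow{\,i\,}X\xleftarrow{\,j\,}W]$ be a morphism of $\mathsf T$, and regard $V$ and $W$ as subspaces of $X$. Define:

* $\varepsilon(t):V\to W$, the restriction to $V$ of the orthogonal projection $\pi_W$;
* $\sigma(t):V\to W$, the partial isometry given by the identity of $V\cap W$. Its graph is $\{(v,w):iv=jw\}$.

Neither changes when $X$ is enlarged, and both send identities to identities. In the composite (1), we have $X\cap Y=W$ and $\pi_Y|_X=\pi_W|_X$. Hence
$$V\cap U=V\cap W\cap U,\qquad \pi_U|_V=\pi_U\pi_Y|_V=\pi_U\pi_W|_V.$$
So $\varepsilon:\mathsf T\to\mathsf E$ and $\sigma:\mathsf T\to\mathsf P$ are functors, sending each object $V$ to $V$.

**Lemma 1.** *The functors $\varepsilon$ and $\sigma$ are full.*

*Proof.* Let $V$ and $W$ be nondegenerate. Let $f:V\to W$ and $g:W\to V$ be linear maps such that $f$ preserves $q$ on the image of $g$. Consider
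$$V\xrightarrow{\ i\ }V\perp W\perp\overline W\xleftarrow{\ j\ }W,\qquad i(v)=(v,\,fv,\,fv),\qquad j(w)=(gw,\,w,\,fgw).\tag{2}$$
The apex is nondegenerate, both maps are injective, and
$$q(iv)=q(v)+q(fv)-q(fv)=q(v),\qquad q(jw)=q(gw)+q(w)-q(fgw)=q(w).$$
Thus (2) defines a morphism $t$ of $\mathsf T$.

Given any linear map $f$, take $g=0$. Then $j$ is the inclusion of the middle summand, so $\varepsilon(t)=f$.

Given a partial isometry $\alpha$ with domain $D$, let $f:V\to W$ be a linear extension of $\alpha$. Let $g:W\to D$ be a linear extension of $\alpha^{-1}:\alpha(D)\to D$. Then $f$ preserves $q$ on the image of $g$, and
$$iv=jw\iff (v=gw\text{ and }w=fv)\iff (v\in D\text{ and }w=\alpha v).$$
So $\sigma(t)=\alpha$. ∎

**Lemma 2.** *In both $\mathsf E$ and $\mathsf P$, every object is a retract of an object coming from $\mathsf T$.*

*Proof.* Let $A$ be a quadratic space; for $\mathsf E$, give the vector space the zero form. The space $H(A)=A\oplus A^*$ with the form $(a,\varphi)\mapsto\varphi(a)$ is nondegenerate.

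Choose a bilinear form $c$ on $A$ with $c(a,a)=q(a)$. To do so, write $q$ in coordinates and replace each monomial $x_mx_n$ by $x_my_n$. Then $a\mapsto(a,c(a,-))$ is an embedding $A\to H(A)$. It has a linear left inverse in $\mathsf E$, and its partial inverse is a left inverse in $\mathsf P$. ∎

## 3. Proof of (A) and (B)

Put $\iota F=F\circ\varepsilon$ and $\kappa F=F\circ\sigma$. By Lemmas 1 and 2, parts (A) and (B) are both cases of the following standard fact.

**Lemma 3.** *Let $p:\mathsf C\to\mathsf D$ be a full functor such that every object of $\mathsf D$ is a retract of some $pc$. Then the functor $\operatorname{Rep}\mathsf D\to\operatorname{Rep}\mathsf C$, $F\mapsto Fp$, is exact, preserves tensor products, is fully faithful, and preserves simple objects.*

*Proof.* Exact sequences and tensor products are defined objectwise, so they are preserved. For each object $d$ of $\mathsf D$, choose morphisms $d\xrightarrow{s_d}pc_d\xrightarrow{r_d}d$ with $r_ds_d=1$.

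*Full faithfulness.* Let $\phi:Fp\to Gp$ be natural. Since $p$ is full,
$$G(h)\,\phi_c=\phi_{c'}\,F(h)\qquad\text{for every }h:pc\to pc'.\tag{3}$$
A natural transformation $\psi:F\to G$ restricting to $\phi$ must satisfy
$$\psi_d=G(r_d)\,\phi_{c_d}\,F(s_d),$$
so there is at most one. Define $\psi$ by this formula. For $u:d\to d'$, applying (3) to $h=s_{d'}ur_d$ gives
$$G(u)\,\psi_d=G(r_{d'})\,G(h)\,\phi_{c_d}\,F(s_d)=G(r_{d'})\,\phi_{c_{d'}}\,F(h)\,F(s_d)=\psi_{d'}\,F(u).$$
So $\psi$ is natural. For $d=pc$, applying (3) to $h=r_d$ gives $\psi_{pc}=\phi_c$.

*Simple objects.* Let $S$ be simple. Each $S(d)$ is a retract of $S(pc_d)$, so $Sp\ne0$. Any nonzero $x\in S(pc)$ generates $S$, so each $S(pc')$ is spanned by the elements $S(h)x$ with $h:pc\to pc'$. All these $h$ come from $\mathsf C$, so $x$ generates $Sp$. Hence $Sp$ is simple. ∎

## 4. Proof of (C)

Let $k$ be finite, and let $\mathsf G$ be the groupoid of quadratic spaces and bijective isometries. Passing to a skeleton identifies $\operatorname{Rep}\mathsf G$ with $\prod_V R[O(V)]\text{-Mod}$. We construct inverse equivalences
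$$K:\operatorname{Rep}\mathsf P\to\operatorname{Rep}\mathsf G,\qquad L:\operatorname{Rep}\mathsf G\to\operatorname{Rep}\mathsf P.$$

We write $\alpha x$ for $F(\alpha)(x)$. For a subspace $A\subseteq V$, let $s_A:A\to V$ be the inclusion, $r_A:V\to A$ its partial inverse, and $e_A=s_Ar_A$. Then
$$r_As_A=1,\qquad e_V=1,\qquad e_Ae_B=e_{A\cap B}.\tag{4}$$

**The functors.** Call $x\in F(V)$ *primitive* if $\alpha x=0$ for every partial isometry $\alpha$ out of $V$ with $\operatorname{dom}\alpha\neq V$. Let $KF(V)$ be the module of primitive elements. Bijective isometries preserve primitivity, so $KF$ is a functor on $\mathsf G$.

For $M\in\operatorname{Rep}\mathsf G$, put
$$LM(V)=\bigoplus_{A\subseteq V}M(A),$$
the sum being over all subspaces. A partial isometry $\alpha$ acts on the summand $M(A)$ by $M(\alpha|_A):M(A)\to M(\alpha A)$ if $A\subseteq\operatorname{dom}\alpha$, and by $0$ otherwise. This is functorial, because $A\subseteq\operatorname{dom}(\beta\alpha)$ exactly when $A\subseteq\operatorname{dom}\alpha$ and $\alpha A\subseteq\operatorname{dom}\beta$.

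**Proof that $KLM\cong M$.** The summand $M(V)$ of $LM(V)$ consists of primitive elements. For $A\neq V$, the map $e_A$ kills primitive elements and leaves the $A$-component of every element unchanged. So a primitive element has zero $A$-component. Thus $KLM(V)=M(V)$, naturally in $V$ and $M$.

**Proof that $LKF\cong F$.** Consider the map
$$\theta_V:\bigoplus_{A\subseteq V}KF(A)\longrightarrow F(V),\qquad (y_A)_A\longmapsto\sum_A s_Ay_A.$$
It is natural in $F$. It is also natural in $V$. Indeed, if $A\subseteq\operatorname{dom}\alpha$, then $\alpha s_A=s_{\alpha A}\,\alpha|_A$. Otherwise $\alpha s_A$ has proper domain and kills $KF(A)$.

It remains to show that $\theta_V$ is bijective. The $e_B$, for $B\subseteq V$, are finitely many commuting idempotents. Hence $F(V)$ is the direct sum of their joint eigenspaces, on which each $e_B$ acts as $0$ or $1$.

On a nonzero joint eigenspace, consider the set of those $B$ for which $e_B$ acts as $1$. By (4), this set contains $V$, and it contains $B\cap C$ if and only if it contains both $B$ and $C$. It therefore has a least member $A$ and consists of all $B\supseteq A$. So
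$$F(V)=\bigoplus_{A\subseteq V}F(V)_A,\qquad F(V)_A=\{x:\ e_Bx=x\text{ if }B\supseteq A,\ \ e_Bx=0\text{ otherwise}\}.$$

We claim that $s_A$ and $r_A$ are inverse bijections between $KF(A)$ and $F(V)_A$.

* Let $y\in KF(A)$. The morphism $e_Bs_A$ equals $s_A$ if $B\supseteq A$, and has proper domain otherwise. So $s_Ay\in F(V)_A$, and $r_As_Ay=y$.
* Let $x\in F(V)_A$. If $\beta$ is a partial isometry out of $A$ with domain $C\subsetneq A$, then $\beta r_Ax=\beta r_Ae_Cx=0$. So $r_Ax\in KF(A)$, and $s_Ar_Ax=e_Ax=x$.

Hence $\theta_V$ is bijective. This completes the proof of the Main Theorem. ∎

## 5. Supplement: $\mathcal F$ is a direct factor

It is announced in [V1] that $\iota(\mathcal F)$ is a thick subcategory of $\mathcal F_{quad}$. The proof in [V2, §2] uses Witt's theorem and projective presentations. Lemma 1 gives a stronger statement without either. Here $k$ is again arbitrary.

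The morphisms $t_f$ and idempotents $z_V$ below appear in [V2, §2], as does the case of Lemma 4 in which $\sigma(t)$ has domain $0$.

**Lemma 4.** *A morphism $t:V\to W$ of $\mathsf T$ is determined by $\varepsilon(t)$ and $\sigma(t)$.*

*Proof.* For $t=[V\xrightarrow{i}X\xleftarrow{j}W]$, we have $iv+jw=0$ if and only if $(v,-w)$ lies in the graph of $\sigma(t)$. Also
$$q(iv+jw)=q(v)+q(w)+b(\varepsilon(t)v,w).$$
Suppose $t'=[V\xrightarrow{i'}X'\xleftarrow{j'}W]$ has the same images under $\varepsilon$ and $\sigma$. Then $iv+jw\mapsto i'v+j'w$ is a well-defined partial isometry from $X$ to $X'$. By Lemma 1, it is the image under $\sigma$ of a cospan $X\xrightarrow{m}Z\xleftarrow{m'}X'$. Thus $mi=m'i'$ and $mj=m'j'$, so $t=t'$. ∎

**Theorem 5.** *There is a decomposition $\mathcal F_{quad}\simeq\mathcal F\times\mathcal N$ in which $\iota$ is the inclusion of the first factor. In particular, $\iota(\mathcal F)$ is thick, and $\iota$ induces isomorphisms on all $\operatorname{Ext}$ groups.*

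*Proof.* For a linear map $f$ between nondegenerate spaces, let $t_f$ be the morphism (2) with $g=0$. Then $\varepsilon(t_f)=f$, and $\sigma(t_f)$ has domain $0$. Having domain $0$ is preserved by composition on either side in $\mathsf P$. So Lemma 4 gives
$$t\circ t_f=t_{\varepsilon(t)f},\qquad t_f\circ t=t_{f\varepsilon(t)}\tag{5}$$
whenever the composites are defined.

Hence $z_V=t_{\mathrm{id}_V}$ is an idempotent natural endomorphism of the identity functor of $\mathsf T$. Every $F\in\mathcal F_{quad}$ splits naturally as $zF\oplus(1-z)F$. So $\mathcal F_{quad}\simeq\mathcal M\times\mathcal N$, where $\mathcal M$ and $\mathcal N$ are the full subcategories on which $z$ acts as $1$ and as $0$. Since $\varepsilon(z_V)=\mathrm{id}_V$, the fully faithful functor $\iota$ takes values in $\mathcal M$.

Conversely, let $F\in\mathcal M$. A linear map $u:A\to B$ gives a linear map $u\oplus0:H(A)\to H(B)$. Let $G(A)$ be the image of the idempotent $F(t_{\mathrm{id}_A\oplus0})$ on $F(H(A))$, and let $G(u)$ be the restriction of $F(t_{u\oplus0})$. By (5), $G$ is a functor on $\mathsf E$.

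For nondegenerate $V$, let $s:V\to V\oplus V^*$ and $r:V\oplus V^*\to V$ be the linear inclusion and projection. Then $t_rt_s=z_V$ and $t_st_r=t_{\mathrm{id}_V\oplus0}$. So $F(t_s):F(V)\to G(V)$ is an isomorphism, and it is natural in $V$ by (5). Thus $F\cong\iota G$. ∎
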